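\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GG}{\mathrm{GG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
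\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Holomorphic Morse inequalities for invariant jet differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex projective manifold of dimension $n$, and let $V$ be a subbundle of rank $r\geq 2$ of its tangent bundle. We determine, in every degree, the size of the cohomology of the Demailly--Semple bundle $E_{k,m}V^*$ of invariant jet differentials when $m\gg k\gg 1$. After division by the rank, it is that of $(\det V^*)^p$ with $p\sim m\log k/((r-1)k)$, up to an error $O(p^n/\log k)$. This extends to invariant jets the Morse inequalities proved by Demailly for Green--Griffiths jets. We also find the growth of the rank. On surfaces, we show that the ratio of the coefficients of $c_1^2$ and $-c_2$ in the Euler characteristic grows like $(\log k)^2$, which answers a question of Demailly.
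\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Jet differentials are the algebraic differential operators acting on germs of holomorphic curves in a complex manifold. On a projective manifold, a global jet differential which vanishes on an ample divisor annihilates every entire curve, so one would like to know how many such operators there are.

Green and Griffiths \cite{GG} introduced the bundle $E^{\GG}_{k,m}T^*X$ of operators of order $k$ and weighted degree $m$, and computed its Euler characteristic. They found that the term $c_1(X)^n$ dominates all other Chern numbers when $k$ is large, and deduced that every surface of general type carries jet differentials.

In higher dimension the Euler characteristic is not enough. Merker \cite{M15} treated hypersurfaces of general type by decomposing the graded bundle into Schur powers. The general case was obtained by Demailly \cite{D11} from his holomorphic Morse inequalities \cite{D85}. Let $X$ be a connected projective manifold of dimension $n$, let $V\subset TX$ be a holomorphic subbundle of rank $r$, and set
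\[
K_V=\det V^*,\qquad \ell_k=1+\frac12+\dots+\frac1k .
\]
Let $F$ be a line bundle and $\eta$ the Chern form of a Hermitian metric on $K_V\otimes F$. Denote by $X(\eta,\leq q)$ the set where $\eta$ is non-degenerate with at most $q$ negative eigenvalues. Demailly's theorem says that for $m$ large and divisible enough, and $p=m\ell_k/(kr)$,
\begin{multline}\label{Demailly-GG}
\sum_{j=0}^q(-1)^{q-j}h^j(X,E^{\GG}_{k,m}V^*\otimes F^p)\\
\leq \rank(E^{\GG}_{k,m}V^*)\,\frac{p^n}{n!}\Big(\int_{X(\eta,\leq q)}(-1)^q\eta^n+O(1/\ell_k)\Big).
\end{multline}
His proof reads the curvature of a jet metric as a random sum. Cadorel \cite{Ca} later gave an algebraic proof of the resulting existence theorem.

The image of a curve does not depend on its parametrization. This led Demailly \cite{D97} to single out the subbundle $E_{k,m}V^*\subset E^{\GG}_{k,m}V^*$ of operators which are invariant under reparametrization. These \emph{Demailly--Semple bundles} are the ones used in the work of Demailly--El Goul \cite{DEG}, Diverio--Merker--Rousseau \cite{DMR} and B\'erczi--Kirwan \cite{BK} on generic hypersurfaces. They are much harder to describe, because the reparametrization group is not reductive. Their decomposition into Schur powers has been computed only for small $k$ and $r$, by Demailly \cite{D97}, Rousseau \cite{Ro} and Merker \cite{M08,M10}. On a surface, these computations give
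\begin{equation}\label{chi-surface}
\chi(X,E_{k,m}T^*X)=m^{k+2}(\gamma_kc_1^2-\delta_kc_2)+o(m^{k+2}),
\end{equation}
where $\gamma_k/\delta_k$ equals $1$, $13/9$, $47/26$, $1797/848$ for $k=1,2,3,4$. The question whether this ratio tends to infinity, as it does for Green--Griffiths jets, goes back to \cite{D97}; see also \cite{M08}, and \cite{Di} for a related problem.

One can produce some invariant operators from \eqref{Demailly-GG}, because a unipotent group always has a fixed vector. This does not count them, since $E_{k,m}V^*$ accounts for a fraction $O(m^{1-k})$ of the rank of $E^{\GG}_{k,m}V^*$. To our knowledge, the behavior for large $k$ of the rank, the Euler characteristic and the cohomology of $E_{k,m}V^*$ had not been determined.

In this paper we determine all three. We prove the analogue of \eqref{Demailly-GG} for invariant jets, in a stronger form which gives each cohomology group separately. The argument needs no information on generators of the algebra of invariants.

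Let us state the results precisely. Let $J_k$ be the space of $k$-jets of germs $f\colon(\C,0)\to(\C^r,0)$, with coordinates $\xi_{ij}$ defined by $f_i(t)=\sum_{j=1}^k\xi_{ij}t^j$. Let $\cE^{\GG}_{k,m}$ be the space of polynomials on $J_k$ of weighted degree $m$, where $\xi_{ij}$ has weighted degree $j$. Let $\cE_{k,m}\subset\cE^{\GG}_{k,m}$ consist of the polynomials $Q$ such that
\begin{equation}\label{invariance}
Q(f\circ\varphi)=\varphi'(0)^mQ(f)
\end{equation}
for every germ of biholomorphism $\varphi$ of $(\C,0)$. These spaces are the typical fibers of $E^{\GG}_{k,m}V^*$ and $E_{k,m}V^*$ (see Section \ref{Sect-proof}). Whenever we deal with invariant jets we assume $r\geq2$, and we set
\[
D=D_k=k(r-1)+1 .
\]

\begin{thm}\label{thm-rank}
The limit $v_k=\lim_{m\to\infty}m^{1-D}\dim\cE_{k,m}$ exists, and $v_k\leq r/(D!\,k!^{\,r-1})$. Moreover, there is a constant $\kappa_r>0$, depending only on $r$, such that
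\[
v_k\sim\frac{\kappa_r}{D!\,k!^{\,r-1}}\qquad\text{as }k\to+\infty .
\]
\end{thm}

Fix a norm on $H^\bullet(X,\R)$, and write $\|L\|=\|c_1(L)\|$ for a line bundle $L$. Our main result is the following.

\begin{thm}\label{thm-main}
There is a constant $C$, depending only on $X$, $V$ and the norm, with the following property. For every $k\geq1$ there is $m_0$ such that, for $m\geq m_0$ and $p=\lfloor m\ell_k/D\rfloor$, for every line bundle $F$ and every $q$,
\begin{equation}\label{main-eq}
\left|\frac{h^q(X,E_{k,m}V^*\otimes F)}{\rank(E_{k,m}V^*)}-h^q(X,K_V^p\otimes F)\right|
\leq C\,\frac mk\Big(\frac mk+\|K_V^p\otimes F\|\Big)^{n-1}.
\end{equation}
The same estimate holds for $E^{\GG}_{k,m}V^*$, with $p=\lfloor m\ell_k/(kr)\rfloor$.
\end{thm}

\begin{cor}\label{cor-Morse}
Let $F$ and $\eta$ be as in \eqref{Demailly-GG}. There is $C>0$ such that for every $k\geq1$, for $m$ large enough and $p=\lfloor m\ell_k/D\rfloor$, the strong Morse inequalities
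\begin{multline}\label{Morse-eq}
\sum_{j=0}^q(-1)^{q-j}h^j(X,E_{k,m}V^*\otimes F^p)\\
\leq \rank(E_{k,m}V^*)\,\frac{p^n}{n!}\Big(\int_{X(\eta,\leq q)}(-1)^q\eta^n+\frac C{\ell_k}\Big)
\end{multline}
hold for $0\leq q\leq n$. Furthermore, with error terms bounded by $C/\ell_k$,
\begin{align}
h^0(X,E_{k,m}V^*\otimes F^p)&=\rank(E_{k,m}V^*)\,\frac{p^n}{n!}\Big(\vol(K_V\otimes F)+O(1/\ell_k)\Big),\label{vol-eq}\\
\chi(X,E_{k,m}V^*\otimes F^p)&=\rank(E_{k,m}V^*)\,\frac{p^n}{n!}\Big(c_1(K_V\otimes F)^n+O(1/\ell_k)\Big).\label{chi-eq}
\end{align}
\end{cor}

For surfaces we answer the question recalled above.

\begin{thm}\label{thm-surface}
For every $k$ there are positive numbers $\gamma_k,\delta_k$ such that \eqref{chi-surface} holds on all projective surfaces. There is a constant $c>0$ such that $\gamma_k/\delta_k\sim c\,(\log k)^2$ as $k\to+\infty$.
\end{thm}

\begin{rem}
For the same $k$ and $m$, the exponent $p$ for invariant jets is asymptotically $r/(r-1)$ times the exponent in \eqref{Demailly-GG}.

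Let $X_k$ be the $k$-th stage of the Semple tower of $(X,V)$. It has dimension $n+D-1$, and $E_{k,m}V^*$ is the direct image of $\cO_{X_k}(m)$ \cite{D97}. If $K_V$ is big, Theorem \ref{thm-rank} and \eqref{vol-eq} give
\[
\vol\big(\cO_{X_k}(1)\big)\sim\frac{\kappa_r\vol(K_V)}{(r-1)\,n!}\cdot\frac{(\log k)^n}{k\cdot k!^{\,r-1}}\qquad\text{as }k\to+\infty.
\]
We do not compute $\kappa_r$ or $c$, and we do not treat singular subsheaves $V\subset TX$.
\end{rem}

The proof has two independent parts, one algebraic and one geometric.

For a non-increasing $\lambda\in\Z^r$, let $S^\lambda$ be the irreducible representation of $\GL_r$ with highest weight $\lambda$, and let $d_\lambda$ be its dimension. Our convention is that $S^{(1,0,\dots,0)}$ is the space of linear forms on $\C^r$, so the associated bundle is the Schur power $S^\lambda V^*$. Set $\one=(1,\dots,1)$, so that $S^{\lambda+\one}V^*=S^\lambda V^*\otimes K_V$. We write $|\cdot|$ for the Euclidean norm.

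Let $\pi_{k,m}(\lambda)$ be the dimension of the $\lambda$-isotypic component of $\cE_{k,m}$, divided by $\dim\cE_{k,m}$. The first part shows that this probability measure concentrates near one point of the diagonal.

\begin{thm}\label{thm-weights}
For every $b\geq2$ there is $C=C(r,b)$ such that for all $k\geq1$,
\[
\limsup_{m\to+\infty}\sum_\lambda\pi_{k,m}(\lambda)\Big|\frac Dm\lambda-\ell_k\one\Big|^b\leq C .
\]
\end{thm}

To prove it, we represent invariant polynomials by their initial monomials, which fill a convex body inside a simplex. We cannot describe this body. However, permuting the coordinates of $\C^r$ reduces all our estimates to an explicit region of relative volume $1/D$, in which the weights are concentrated. It remains to see that the body itself has relative volume at least a constant times $1/D$. For this we view invariant polynomials of order $k$ as sections of bundles on $\PP^{r-1}$ which have, up to a twist, the same graded pieces as the Green--Griffiths bundles of order $k-1$.

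The second part converts concentration of the weights into information on cohomology. Here $V$ may be any vector bundle of rank $r\geq1$ on $X$.

\begin{defn}\label{def-size}
A vector bundle $W$ of rank $\rho$ on $X$ has \emph{size at most $s$} if it has a filtration by subbundles whose quotients are Schur powers $S^{\mu_i}V^*$ satisfying
\[
\sum_i d_{\mu_i}(1+|\mu_i|)^{n+1}\leq\rho\,s^{n+1}.
\]
\end{defn}

\begin{thm}\label{thm-comparison}
There is a constant $C$, depending only on $X$, $V$ and the norm, such that for every bundle $W$ of rank $\rho$ and size at most $s$, every line bundle $L$ and every $q$,
\[
\big|h^q(X,W\otimes L)-\rho\,h^q(X,L)\big|\leq C\rho\,s\,(s+\|L\|)^{n-1}.
\]
\end{thm}

This is a version for bundles of large rank of K\"uronya's continuity theorem for asymptotic cohomology \cite{Ku}. We use it twice, first on $\PP^{r-1}$ and then on $X$.

Section \ref{Sect-Schur} contains the proof of Theorem \ref{thm-comparison}. In Section \ref{Sect-GG} we describe the weights of $\cE^{\GG}_{k,m}$. In Section \ref{Sect-inv} we study those of $\cE_{k,m}$ and obtain Theorems \ref{thm-weights} and \ref{thm-rank}. In Section \ref{Sect-ineq} we deduce Theorem \ref{thm-main}, Corollary \ref{cor-Morse} and Theorem \ref{thm-surface}.

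\section{Bundles filtered by Schur powers}\label{Sect-Schur}

In this section we prove Theorem \ref{thm-comparison}. We first treat a single Schur power, and then compare $W$ with a trivial bundle through a common subsheaf.

We allow any $n\geq1$ and $r\geq 1$. We fix a very ample line bundle $A$ on $X$. All constants depend only on $X$, $V$, $A$ and the norm, and we omit $X$ from the notation for cohomology. Note that $s\geq1$ in Definition \ref{def-size}.

\subsection{Estimates for one Schur power}

For $b\geq1$, choose $n+1$ sections of $A^b$ without common zero. Their Koszul complex is an exact sequence of vector bundles
\begin{equation}\label{Koszul}
0\to\cO_X\to\cK_b^0\to\dots\to\cK_b^n\to0,\qquad \cK_b^i=\big(A^{(i+1)b}\big)^{\oplus\binom{n+1}{i+1}} .
\end{equation}

\begin{lemma}\label{lem-Schur}
There are $C_1,C\geq1$ such that for every non-increasing $\mu\in\Z^r$ and every line bundle $L$:
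\begin{enumerate}
\item[(i)] $H^q(S^\mu V^*\otimes L\otimes A^a)=0$ if $q\geq1$ and $a\geq C_1(1+|\mu|+\|L\|)$;
\item[(ii)] $|\chi(S^\mu V^*\otimes L)-d_\mu\chi(L)|\leq Cd_\mu|\mu|\,(1+|\mu|+\|L\|)^{n-1}$;
\item[(iii)] $h^q(S^\mu V^*\otimes L)\leq Cd_\mu(1+|\mu|+\|L\|)^n$ for all $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi\colon X'\to X$ be the bundle of complete flags of $V^*$. For $1\leq i<r$, let $L_i$ be the tautological rank one quotient of $\pi^*\Lambda^iV^*$. Set
\[
L_\mu=\pi^*K_V^{\mu_r}\otimes\bigotimes_{i<r}L_i^{\mu_i-\mu_{i+1}} .
\]
By the Borel--Weil--Bott theorem, $\pi_*L_\mu=S^\mu V^*$ and the higher direct images vanish. Each $\Lambda^iV^*$ becomes globally generated after a fixed twist by $A$. Hence $L_\mu\otimes\pi^*(L\otimes A^a)$ is nef for $a\geq C(|\mu|+\|L\|)$. As $K_{X'}^{-1}$ is relatively ample, it becomes ample after a fixed twist by $\pi^*A$. The Kodaira vanishing theorem on $X'$ now gives (i).

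The Chern roots of $\pi^*S^\mu V^*$ are linear combinations of those of $\pi^*V^*$, and the coefficients are the weights of $S^\mu$. These have norm at most $|\mu|$. Since $\pi^*$ is injective on cohomology, we get $\|\mathrm{ch}_j(S^\mu V^*)\|\leq Cd_\mu|\mu|^j$. Thus (ii) follows from the Riemann--Roch theorem.

Take $b=\lceil C_1(1+|\mu|+\|L\|)\rceil$. By (i), tensoring \eqref{Koszul} with $S^\mu V^*\otimes L$ gives an acyclic resolution. Therefore $h^q(S^\mu V^*\otimes L)\leq\chi(S^\mu V^*\otimes L\otimes\cK^q_b)$, which is at most $Cd_\mu b^n$ by (ii).
\end{proof}

\begin{lemma}\label{lem-W}
Let $W$ have rank $\rho$ and size at most $s$. For every line bundle $L$,
\begin{equation}\label{chi-W}
|\chi(W\otimes L)-\rho\chi(L)|\leq C\rho\,s\,(s+\|L\|)^{n-1}.
\end{equation}
If $q\geq1$ and $a\geq\max(1,2C_1\|L\|)$, then
\begin{equation}\label{hq-W}
h^q(W\otimes L\otimes A^a)\leq C\rho\,s^{n+1}/a .
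\end{equation}
\end{lemma}

\begin{proof}
To get \eqref{chi-W}, sum Lemma \ref{lem-Schur}(ii) over the quotients of the filtration and use H\"older's inequality.

The left-hand side of \eqref{hq-W} is at most the sum of the corresponding numbers for the quotients. By Lemma \ref{lem-Schur}(i), a quotient $S^\mu V^*$ contributes only if $a\leq2C_1(1+|\mu|)$. In that case Lemma \ref{lem-Schur}(iii) bounds its contribution by $Cd_\mu(1+|\mu|)^n\leq C'd_\mu(1+|\mu|)^{n+1}/a$.
\end{proof}

\subsection{Comparison with a trivial bundle}

\begin{lemma}\label{lem-subsheaf}
Let $W$ have rank $\rho$ and size at most $s$, and let $t\geq1$ be an integer. There is an injective morphism of sheaves $W'=\bigoplus_{i=1}^{\rho'}A^{-a_i}\to W$ with $0\leq a_i\leq t$ and
\begin{equation}\label{defect}
\sum_{i=1}^{\rho'}a_i+(\rho-\rho')t\leq C\rho s .
\end{equation}
\end{lemma}

\begin{proof}
For $a\geq0$, let $W_a$ be the image of $H^0(W\otimes A^a)\otimes A^{-a}\to W$, and set $g(a)=\rho-\rank W_a$. Since $A$ is globally generated, $W_a\subset W_{a+1}$, so $g$ is non-increasing.

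Let $a=(n+1)b$ with $b\geq1$. Let $Z$ be the intersection of $n$ general divisors of $|A^b|$. It is reduced and has at least $b^n$ points. At each of them, the evaluation map of $H^0(W\otimes A^a)$ has corank at least $g(a)$. Using the Koszul resolution of the ideal $\mathcal I_Z$ and \eqref{hq-W}, we find
\[
g(a)\,b^n\leq h^1(W\otimes A^a\otimes\mathcal I_Z)\leq\sum_{j=1}^n\binom njh^j(W\otimes A^{a-jb})\leq C\rho\,s^{n+1}/b .
\]
Hence $g((n+1)b)\leq\rho\min\big(1,C(s/b)^{n+1}\big)$, and therefore $\sum_{a\geq0}g(a)\leq C\rho s$.

Now choose morphisms $A^{-a_i}\to W$ successively, so that for each $a\leq t$ those with $a_i\leq a$ form a basis of $W_a$ at the generic point. Their sum is injective. For $0\leq a<t$ we have $\#\{i:a_i>a\}+\rho-\rho'=g(a)$. Summing over $a$ gives \eqref{defect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-comparison}]
Set $t=\lceil s+\|L\|\rceil$ and let $W'$ be given by Lemma \ref{lem-subsheaf}. Let $b=C_2t$, where the integer constant $C_2$ is so large that $b\geq2C_1(1+\|L\otimes A^{-a}\|)$ for $0\leq a\leq t$. For a vector bundle $U$, consider the complex
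\[
\mathscr C^\bullet(U)=H^0(U\otimes L\otimes\cK_b^\bullet).
\]
By Lemma \ref{lem-Schur}(i), the cohomology of $\mathscr C^\bullet(W')$ is $H^\bullet(W'\otimes L)$. For $W$, the spectral sequence of \eqref{Koszul} and the bound \eqref{hq-W} give
\begin{equation}\label{spectral}
\big|h^q(W\otimes L)-\dim H^q(\mathscr C^\bullet(W))\big|\leq\sum_i\sum_{j\geq1}h^j(W\otimes L\otimes\cK_b^i)\leq C\rho\,s\,t^{n-1}.
\end{equation}

Now $\mathscr C^\bullet(W')$ is a subcomplex of $\mathscr C^\bullet(W)$, and we bound its codimension. Let $M=L\otimes A^{(i+1)b}$ with $0\leq i\leq n$, so that $\|M\|\leq Ct$. Lemma \ref{lem-W} gives
\[
h^0(W\otimes M)\leq\rho\chi(M)+C\rho\,s\,t^{n-1}.
\]
The Riemann--Roch theorem and \eqref{defect} give
\[
h^0(W'\otimes M)=\sum_{l=1}^{\rho'}\chi(M\otimes A^{-a_l})\geq\rho\chi(M)-C\rho\,s\,t^{n-1}.
\]
So the quotient complex has dimension at most $C\rho st^{n-1}$. With \eqref{spectral}, this yields
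\begin{equation}\label{W-W'}
|h^q(W\otimes L)-h^q(W'\otimes L)|\leq C\rho\,s\,t^{n-1}.
\end{equation}

The only properties of $W$ used in deriving \eqref{W-W'} are that it has rank $\rho$, has size at most $s$ and contains $W'$. The trivial bundle of rank $\rho$ has these three properties too. Subtracting the two estimates proves the theorem.
\end{proof}

\section{The weights of Green--Griffiths polynomials}\label{Sect-GG}

This section gives the analogue of Theorem \ref{thm-weights} for $\cE^{\GG}_{k,m}$, in any rank $r\geq1$. The underlying integral over a simplex is the one met in \cite{GG,D11,Ca}.

The first lemma allows us to replace highest weights by arbitrary weights.

\begin{lemma}\label{lem-Casimir}
Let $\nu$ run over the weights of $S^\lambda$, counted with multiplicity. For every $x\in\R$ and every convex non-decreasing function $\psi$ on $[0,+\infty[$,
\[
\psi\Big(\frac{|\lambda-x\one|^2}{r+1}\Big)\leq\frac1{d_\lambda}\sum_\nu\psi\big(|\nu-x\one|^2\big).
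\]
\end{lemma}

\begin{proof}
By Jensen's inequality we may take $\psi(t)=t$. We may also assume $r\geq2$. Let $\nu^0$ be the component of $\nu$ orthogonal to $\one$. All the weights have the same component along $\one$, so it suffices to prove $\sum_\nu|\nu^0|^2\geq d_\lambda|\lambda^0|^2/(r+1)$.

The trace form of $S^\lambda$ on $\mathfrak{sl}_r$ is $c$ times that of $\C^r$, for some number $c$. Let $\varrho$ be half the sum of the positive roots. Taking the trace of the Casimir operator gives
\[
c\,(r^2-1)=d_\lambda\langle\lambda^0,\lambda^0+2\varrho\rangle\geq d_\lambda|\lambda^0|^2 .
\]
Restricting the trace form to diagonal matrices gives $\sum_\nu|\nu^0|^2=c\,(r-1)$.
\end{proof}

From now on, the letter $\e$ with subscripts denotes independent exponential random variables of mean $1$. We use three classical facts about them.

First, if $S$ is the sum of $N$ such variables, the vector $\e/S$ is uniformly distributed on the standard simplex of dimension $N-1$ and is independent of $S$. Let $Y$ be a linear function of $\e$ with values in $\R^r$. Then $NY/S$ is the conditional expectation of $Y$ given $\e/S$. So for $b\geq1$, $x\in\R^r$ and any event $\sD$ depending only on $\e/S$,
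\begin{equation}\label{Jensen}
\Ex\big[1_\sD\,|NY/S-x|^b\big]\leq\Ex\big[1_\sD\,|Y-x|^b\big].
\end{equation}

Second, by R\'enyi's representation \cite{Re}, the variable $Z_k=\sum_{j=1}^k\e_j/j$ has the same law as $\max(\e_1,\dots,\e_k)$.

Third, for every real $t<1$,
\begin{equation}\label{mgf}
\Ex\big[e^{t(Z_k-\ell_k)}\big]=\prod_{j=1}^k\frac{e^{-t/j}}{1-t/j}\leq C(t),
\end{equation}
because the $j$-th factor is $1+O(j^{-2})$. In particular all moments of $Z_k-\ell_k$ are bounded uniformly in $k$.

\begin{prop}\label{prop-GG}
As $m\to+\infty$,
\begin{equation}\label{dim-GG}
\dim\cE^{\GG}_{k,m}\sim\frac{m^{kr-1}}{(kr-1)!\,k!^{\,r}} .
\end{equation}
Define $\pi^{\GG}_{k,m}$ from $\cE^{\GG}_{k,m}$ in the same way as $\pi_{k,m}$. For every $b\geq2$ and $k\geq 1$,
\[
\limsup_{m\to+\infty}\sum_\lambda\pi^{\GG}_{k,m}(\lambda)\Big|\frac{kr}m\lambda-\ell_k\one\Big|^b\leq C(r,b).
\]
\end{prop}

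\begin{proof}
The monomials $\xi^\alpha$ with $\sum j\alpha_{ij}=m$ form a basis of weight vectors, of weights $\nu_i=\sum_j\alpha_{ij}$. After eliminating $\alpha_{11}$, they correspond to the lattice points of a dilated simplex. This gives \eqref{dim-GG}, and shows that the points $(j\alpha_{ij}/m)$ become equidistributed in the standard simplex.

Hence the distribution of $\nu/m$ tends to the law of $Y/S$, where $Y_i=\sum_j\e_{ij}/j$ and $S=\sum\e_{ij}$. Each $Y_i$ has the law of $Z_k$. We conclude by \eqref{Jensen} with $N=kr$, by \eqref{mgf}, and by Lemma \ref{lem-Casimir} with $\psi(t)=t^{b/2}$.
\end{proof}

\begin{cor}\label{cor-GG}
Let $V$ be a bundle of rank $r$ on a projective manifold of dimension $n$. Let $W$ be a filtered bundle whose graded bundle is associated with $V$ and the representation $\cE^{\GG}_{k,m}$. Set $p=\lfloor m\ell_k/(kr)\rfloor$. If $m\geq m_0(k,r,n)$, then $W\otimes K_V^{-p}$ has size at most $C(r,n)\,m/k$.
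\end{cor}

\begin{proof}
Refine the filtration so that the quotients of $W\otimes K_V^{-p}$ are the bundles $S^{\lambda-p\one}V^*$, and apply Proposition \ref{prop-GG} with $b=n+1$.
\end{proof}

\section{The weights of invariant polynomials}\label{Sect-inv}

In this section we prove Theorems \ref{thm-weights} and \ref{thm-rank}. In Section \ref{Sect-body} we encode the weights of $\cE_{k,m}$, for large $m$, in a measure $\sigma_k$ on $\R^r$. We bound this measure from above in Section \ref{Sect-upper}, and bound its mass from below in Section \ref{Sect-lower}. In Section \ref{Sect-limit} we let $k$ tend to infinity.

We assume $r\geq2$. Constants do not depend on $k$. We write $\cE_{k,m}[\nu]$ for the space of vectors of weight $\nu$, that is, of degree $\nu_i$ in the variables $\xi_{i1},\dots,\xi_{ik}$ for each $i$.

\subsection{The convex body of initial monomials}\label{Sect-body}

On the open set $\xi_{11}\neq0$ of $J_k$, define functions $y_{ij}$, for $2\leq i\leq r$ and $1\leq j\leq k$, by
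\[
f_i=\sum_{j=1}^ky_{ij}f_1^j\mod t^{k+1}.
\]
They are invariant under reparametrization and belong to $\C[\xi][\xi_{11}^{-1}]$. Taking $\varphi=f_1$ in \eqref{invariance}, we see that every $Q\in\cE_{k,m}$ can be written uniquely as $Q=\xi_{11}^mP(y)$ with $P$ a polynomial. The monomial $\xi_{11}^my^\alpha$ has weight
\begin{equation}\label{weight}
\nu_1=m-\sum_{i,j}j\alpha_{ij},\qquad\nu_i=\sum_j\alpha_{ij}\quad(i\geq2).
\end{equation}
Since $Q$ is a polynomial in $\xi$, only monomials with $\nu_1\geq0$ occur.

Let $\Gamma_m\subset\N^{D-1}$ be the set of lexicographically smallest exponents of the polynomials $P$ coming from nonzero elements of $\cE_{k,m}$. The number of $\alpha\in\Gamma_m$ of weight $\nu$ is $\dim\cE_{k,m}[\nu]$. The set $\Gamma=\{(m,\alpha):\alpha\in\Gamma_m\}$ is a semigroup, with the following properties. We have $\Gamma_0=\{0\}$. Since $\sum\alpha_{ij}\leq m$, it lies in a semigroup generated by finitely many vectors with $m=1$. It generates the group $\Z^D$, because $\xi_{11}\in\cE_{k,1}$ and $\xi_{11}^my_{ij}\in\cE_{k,m}$ for large $m$.

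Let $\Delta$ be the closed convex hull of $\bigcup_{m\geq1}\Gamma_m/m$. For a semigroup with these three properties, the counting theorem for Okounkov bodies \cite[Prop.~2.1]{LM} (see also \cite{Ok,KK}) states that
\[
\lim_{m\to+\infty}m^{1-D}\,\#\Gamma_m=\vol(\Delta).
\]
So $v_k$ exists and equals $\vol(\Delta)$. Moreover,
\begin{equation}\label{almost-all}
\Gamma_m\text{ contains all but }o(m^{D-1})\text{ of the lattice points of }m\Delta .
\end{equation}

The body $\Delta$ lies in the simplex $\{\alpha\geq0,\ \sum j\alpha_{ij}\leq1\}$, whose volume is $1/((D-1)!\,k!^{\,r-1})$. Take $D$ exponential variables $\e_0$ and $\e_{ij}$, for $2\leq i\leq r$ and $1\leq j\leq k$, with sum $S$. The point $(\e_{ij}/(jS))$ is uniformly distributed in this simplex. Let $\sD$ be the event that it belongs to $\Delta$, and define $Y\in\R^r$ by
\[
Y_1=\e_0,\qquad Y_i=\sum_{j=1}^k\frac{\e_{ij}}j\quad(i\geq2).
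\]
By \eqref{weight} and \eqref{almost-all}, for every continuous function $\phi$ on $\R^r$,
\begin{equation}\label{equidistribution}
\lim_{m\to+\infty}m^{1-D}\sum_\nu\dim\cE_{k,m}[\nu]\,\phi(\nu/m)=\frac{\Ex[1_\sD\,\phi(Y/S)]}{(D-1)!\,k!^{\,r-1}} .
\end{equation}

We define the measure $\sigma_k$ on $\R^r$ by $\int\phi\,d\sigma_k=\Ex[1_\sD\,\phi(Y)]$. Its mass is
\begin{equation}\label{mass}
\sigma_k(\R^r)=\Prob(\sD)=(D-1)!\,k!^{\,r-1}\,v_k .
\end{equation}
The weights of a representation of $\GL_r$ are symmetric under permutation of the coordinates. By \eqref{equidistribution}, so is the law of $Y/S$ on $\sD$. Since $S$ is independent of $\e/S$, \emph{the measure $\sigma_k$ is symmetric}.

\subsection{The upper bound}\label{Sect-upper}

The law of $Y$ itself is far from symmetric, since $Y_1$ has order $1$ and the other coordinates have order $\log k$. The symmetry of $\sigma_k$ is therefore a strong constraint.

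\begin{prop}\label{prop-upper}
We have $\sigma_k(\R^r)\leq r/D$. For every $b\geq1$,
\[
\int_{\R^r}|x-\ell_k\one|^b\,d\sigma_k(x)\leq\frac{C(r,b)}D .
\]
\end{prop}

\begin{proof}
Let $\sM$ be the event that $Y_1\geq Y_i$ for all $i$. For a symmetric function $\phi\geq0$, the symmetry of $\sigma_k$ gives
\begin{equation}\label{chamber}
\int\phi\,d\sigma_k\leq r\int_{\{x_1=\max x_i\}}\phi\,d\sigma_k\leq r\,\Ex[1_\sM\,\phi(Y)].
\end{equation}

By R\'enyi's representation, the law of $Y$ can be obtained as follows. Split $D$ independent exponential variables into one block of size $1$ and $r-1$ blocks of size $k$, and take the maximum of each block. Then $\sM$ is the event that the first variable is the largest of all. Thus $\Prob(\sM)=1/D$, which proves the first assertion.

The value of the maximum is independent of the index where it is attained. So, conditionally on $\sM$, the variable $Y_1$ has the law of $Z_D$. As $0\leq\ell_D-\ell_k\leq\log r$, we obtain
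\[
\Ex\big[1_\sM|Y_1-\ell_k|^b\big]\leq C/D .
\]
Let $i\geq2$. On $\sM$ we have $(Y_i-\ell_k)_+\leq|Y_1-\ell_k|$. For the negative part, we use $\Prob(Y_1\geq Y_i\mid Y_i)=e^{-Y_i}$ and \eqref{mgf} with $t=-2$:
\[
\Ex\big[1_\sM(\ell_k-Y_i)_+^b\big]\leq\Ex\big[e^{-Y_i}(\ell_k-Y_i)_+^b\big]\leq Ce^{-\ell_k}\,\Ex\big[e^{2(\ell_k-Y_i)}\big]\leq\frac{C'}k .
\]
Since $D\leq rk$, these bounds and \eqref{chamber} prove the second assertion.
\end{proof}

\subsection{Reduction to the projective space and the lower bound}\label{Sect-lower}

Let $\PP=\PP^{r-1}$ be the space of lines of $\C^r$, let $\mathcal Q$ be its tautological quotient bundle, and let $G_1\subset\GL_r$ be the stabilizer of the first axis. Let $J_k^{\mathrm{reg}}$ be the set of jets with $f'(0)\neq0$. The map
\[
J_k^{\mathrm{reg}}\to\PP,\qquad f\mapsto[f'(0)],
\]
is $\GL_r$-equivariant and invariant under reparametrization. Hence $J_k^{\mathrm{reg}}=\GL_r\times_{G_1}J'$, where $J'$ is defined by $\xi_{11}\neq0$ and $\xi_{21}=\dots=\xi_{r1}=0$.

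As in Section \ref{Sect-body}, the regular functions on $J'$ satisfying \eqref{invariance} form the space $\xi_{11}^mR_k$, where
\[
R_k=\C[\,y_{ij}:2\leq i\leq r,\ 2\leq j\leq k\,].
\]
Grade this ring by giving degree $j-1$ to $y_{ij}$. The homogeneous pieces $R_{k,w}$ are the eigenspaces of the center of $\GL_r$, so they are finite dimensional $G_1$-modules. Let $\cR_{k,w}$ be the corresponding homogeneous bundles on $\PP$, and let $\cR_k=\bigoplus_{w\geq0}\cR_{k,w}$. The line spanned by $\xi_{11}$ corresponds to $\cO(1)$. The complement of $J_k^{\mathrm{reg}}$ in $J_k$ has codimension $r\geq2$, so regular functions on $J_k^{\mathrm{reg}}$ are polynomials. We get an isomorphism of $\GL_r$-modules
\begin{equation}\label{induction}
\cE_{k,m}=H^0\big(\PP,\cR_k(m)\big)=\bigoplus_{w\geq0}H^0\big(\PP,\cR_{k,w}(m)\big)\qquad(m\in\Z).
\end{equation}

The unipotent radical of $G_1$ acts trivially on irreducible $G_1$-modules. So the composition factors of $R_{k,w}$ are determined by the action of the Levi factor $\GL_1\times\GL_{r-1}$. This action is linear in the $y_{ij}$, and for fixed $j$ their span corresponds to the bundle
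\begin{equation}\label{span-y}
\mathcal Q^*(-j)=T^*\PP\otimes\cO(1-j).
\end{equation}
Consequently, $\cR_{k,w}(w)$ has a filtration with graded bundle
\begin{equation}\label{graded-R}
\bigoplus_{a_1+2a_2+\dots+(k-1)a_{k-1}=w}\mathrm{Sym}^{a_1}T^*\PP\otimes\dots\otimes\mathrm{Sym}^{a_{k-1}}T^*\PP .
\end{equation}
This is the bundle associated with $T\PP$ and the representation $\cE^{\GG}_{k-1,w}$ of $\GL_{r-1}$.

\begin{prop}\label{prop-lower}
There is $c(r)>0$ such that $\sigma_k(\R^r)\geq c(r)/D$ for all $k\geq1$.
\end{prop}

\begin{proof}
For $k=1$ the mass is $1$. Let $k\geq2$, and set $N=(k-1)(r-1)=D-r$. By \eqref{graded-R} and \eqref{dim-GG}, the rank $\rho_w$ of $\cR_{k,w}$ satisfies
\[
\rho_w\sim\frac{w^{N-1}}{(N-1)!\,(k-1)!^{\,r-1}}\qquad\text{as }w\to+\infty.
\]
We apply Corollary \ref{cor-GG} on $\PP$, with $V=T\PP$ and $K_V=\cO(-r)$. For $w\geq w_0(k)$ it gives $\cR_{k,w}(m)=W\otimes\cO(d)$, where $W$ has size at most $s=C(r)w/k$ and
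\[
d=m-w-r\lfloor w\ell_{k-1}/N\rfloor .
\]
If $d\geq0$, Theorem \ref{thm-comparison} gives
\[
h^0\big(\PP,\cR_{k,w}(m)\big)\geq\rho_w\Big(\frac{d^{r-1}}{(r-1)!}-Cs(s+d)^{r-2}\Big).
\]
There is a constant $T=T(r)>0$ such that the right-hand side is at least $\rho_wd^{r-1}/(2(r-1)!)$ as soon as $d\geq Tw/k$. Set
\[
\theta=1+\frac{r\ell_{k-1}}N+\frac Tk .
\]
Then $d\geq m-\theta w+Tw/k$. By \eqref{induction},
\[
\dim\cE_{k,m}\geq\frac1{2(r-1)!}\sum_{w_0\leq w\leq m/\theta}\rho_w\,(m-\theta w)^{r-1}.
\]
We divide by $m^{D-1}$ and let $m\to+\infty$. The sum becomes a Beta integral, and we find
\[
v_k\geq\frac1{2\,(D-1)!\,(k-1)!^{\,r-1}\,\theta^N}.
\]
Finally, $\theta^N\leq\exp(r\ell_{k-1}+(r-1)T)\leq Ck^r$. By \eqref{mass}, $\sigma_k(\R^r)\geq k^{r-1}/(2Ck^r)\geq1/(2CD)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-weights}]
By \eqref{equidistribution} and \eqref{Jensen},
\[
\lim_{m\to+\infty}\sum_\nu\frac{\dim\cE_{k,m}[\nu]}{\dim\cE_{k,m}}\Big|\frac Dm\nu-\ell_k\one\Big|^b
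\leq\frac1{\sigma_k(\R^r)}\int|x-\ell_k\one|^b\,d\sigma_k(x).
\]
Propositions \ref{prop-upper} and \ref{prop-lower} bound the right-hand side uniformly in $k$. We pass to highest weights by Lemma \ref{lem-Casimir}.
\end{proof}

\subsection{Convergence as the order tends to infinity}\label{Sect-limit}

For a measure $\sigma$ with index $k$, we denote by $\wt\sigma$ the image of $e^{\ell_k}\sigma$ under $x\mapsto x-\ell_k\one$. By Propositions \ref{prop-upper} and \ref{prop-lower}, the measures $\wt\sigma_k$ have uniformly bounded moments, and their masses are bounded below.

\begin{prop}\label{prop-limit}
As $k\to+\infty$, the measures $\wt\sigma_k$ converge weakly, together with all their moments, to a nonzero finite measure $\wt\sigma_\infty$.
\end{prop}

We will show that the sequence is almost non-increasing. Let $k'>k$ and
\[
B=\C[\,y_{ij}:2\leq i\leq r,\ k<j\leq k'\,].
\]
Decompose $B$ into irreducible $\GL_{r-1}$-modules, each of them homogeneous in the variables $y_{2j},\dots,y_{rj}$ for every $j$. Choose a basis of weight vectors in each module, and let $\mathcal B$ be the union of these bases. For $u\in\mathcal B$ we use the following notation:
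\begin{itemize}
\item $m(u)$ is the degree of $u$ when $y_{ij}$ is given degree $j$;
\item $\nu(u)\in\N^{r-1}$ is the weight of $u$;
\item $\mu(u)\in\N^{r-1}$ is the highest weight of the module containing $u$, and $\mu_*(u)$ is its smallest entry;
\item $\widehat\nu(u)=(\mu_*(u),\nu(u))\in\N^r$.
\end{itemize}

\begin{lemma}\label{lem-recursion}
For all $m$ and $\nu$,
\[
\dim\cE_{k',m}[\nu]\leq\sum_{u\in\mathcal B}\dim\cE_{k,\,m-m(u)-\mu_*(u)}\big[\nu-\widehat\nu(u)\big].
\]
\end{lemma}

\begin{proof}
An element of the unipotent radical of $G_1$ adds to $f_1$ a linear combination of $f_2,\dots,f_r$, and these are $O(t^2)$ on $J'$. It therefore changes $y_{ij}$ by a polynomial in the $y_{i'j'}$ with $j'<j$. This polynomial lies in $R_{k',j-1}$.

Filter $R_{k'}=R_k\otimes B$ by the degree for which $R_k$ has degree $0$ and $y_{ij}$ has degree $(j-1)^2$ for $j>k$. By the previous paragraph, the correction to a variable of $B$ has strictly smaller degree than this variable. So the filtration is $G_1$-stable, and the graded module is $R_k\otimes B$ with the unipotent radical acting trivially on $B$. The filtration is finite on each $R_{k',w}$. By \eqref{span-y}, the graded sheaf of $\cR_{k'}(m)$ is the sum of the sheaves
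\[
\cR_k(m-m(u))\otimes S^{\mu(u)}\mathcal Q^*,
\]
with one term for each irreducible summand of $B$.

Write $\mu=\mu(u)$. We have $\det\mathcal Q^*=\cO(-1)\otimes\det(\C^r)^*$, so
\[
S^\mu\mathcal Q^*=S^{\mu-\mu_*\one}\mathcal Q^*\otimes\cO(-\mu_*)\otimes\big(\det(\C^r)^*\big)^{\mu_*}.
\]
Restricting linear forms to $\{0\}\times\C^{r-1}$ gives a morphism $\mathcal Q^*\to(\C^{r-1})^*\otimes\cO$. It is equivariant for the diagonal torus and is generically an isomorphism. Applying the Schur functor $S^{\mu-\mu_*\one}$ to it, we embed $S^\mu\mathcal Q^*$ equivariantly in a sum of copies of $\cO(-\mu_*)$. There is one copy for each basis vector $u$ of the summand, twisted by the character $\widehat\nu(u)$. The lemma follows from \eqref{induction} and the left exactness of $H^0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-limit}]
For $\beta>0$, set
\[
\sigma_{k,\beta}=\beta^{D_k}\,k!^{\,r-1}\sum_{m,\nu}e^{-\beta m}\dim\cE_{k,m}[\nu]\;\delta_{\beta\nu}.
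\]
In the coordinates $\e_0=\beta\nu_1$ and $\e_{ij}=\beta j\alpha_{ij}$, this is a Riemann sum for the density $e^{-S}$. By \eqref{almost-all}, $\sigma_{k,\beta}$ converges to $\sigma_k$ against bounded continuous functions as $\beta\to0$.

Let $k'>k\geq16r$, and set $\ell=\ell_{k'}-\ell_k$. Choose $u\in\mathcal B$ at random, with probability proportional to $e^{-\beta m(u)}$, and set
\[
\zeta=\beta\,\widehat\nu(u)-\ell\one,\qquad \Theta_\beta=\prod_{k<j\leq k'}\Big(\frac{j\beta}{1-e^{-j\beta}}\Big)^{r-1}.
\]
Note that $\Theta_\beta\to1$ as $\beta\to0$. Let $\phi\geq0$ be a Lipschitz function with compact support on $\R^r$. Summing the inequality of Lemma \ref{lem-recursion} gives
\begin{equation}\label{convolution}
\int\phi\,d\wt\sigma_{k',\beta}\leq\Theta_\beta\int\Ex\big[e^{-\zeta_1}\phi(x+\zeta)\big]\,d\wt\sigma_{k,\beta}(x).
\end{equation}

We now show that $\zeta$ is small. The law of $\nu(u)$ can be computed with the monomial basis of $B$, whose exponents are independent geometric variables. So the coordinates $\nu_i(u)$ are independent, and for $t=\pm\sqrt k$,
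\[
\lim_{\beta\to0}\Ex\big[e^{t(\beta\nu_i(u)-\ell)}\big]=\prod_{k<j\leq k'}\frac{e^{-t/j}}{1-t/j}\leq\exp\Big(\sum_{j>k}\frac{t^2}{j^2}\Big)\leq e .
\]
Hence $\Ex\exp(\sqrt k\,|\beta\nu(u)-\ell\one|)\leq C(r)$ for $\beta$ small enough. The function $t\mapsto\cosh\sqrt t$ is convex and increasing. So Lemma \ref{lem-Casimir} in rank $r-1$ gives
\[
\Ex\cosh\big(\sqrt{k/r}\,|\beta\mu(u)-\ell\one|\big)\leq C(r).
\]
By the Cauchy--Schwarz inequality, $\Ex\exp(\frac12\sqrt{k/r}\,|\zeta|)\leq C(r)$. As $k\geq16r$, it follows that $\Ex[|\zeta|e^{|\zeta|}]\leq Ck^{-1/2}$.

We have $|e^{-\zeta_1}\phi(x+\zeta)-\phi(x)|\leq C_\phi|\zeta|e^{|\zeta|}$. Letting $\beta\to0$ in \eqref{convolution}, and using that the masses of the $\wt\sigma_k$ are bounded, we obtain
\[
\int\phi\,d\wt\sigma_{k'}\leq\int\phi\,d\wt\sigma_k+C_\phi'\,k^{-1/2}\qquad\text{for all }k'>k\geq16r .
\]
So the upper limit of $\int\phi\,d\wt\sigma_k$ is at most its lower limit, and $\wt\sigma_k$ converges vaguely. The uniform bounds on the moments give weak convergence and the convergence of all moments. The limit is nonzero by Proposition \ref{prop-lower}.
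\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rank}]
We saw in Section \ref{Sect-body} that $v_k$ exists. By \eqref{mass},
\[
D!\,k!^{\,r-1}v_k=D\,\sigma_k(\R^r)=De^{-\ell_k}\,\wt\sigma_k(\R^r).
\]
This is at most $r$ by Proposition \ref{prop-upper}. The factor $De^{-\ell_k}$ has a positive limit, and so does $\wt\sigma_k(\R^r)$ by Proposition \ref{prop-limit}.
\end{proof}

\section{Proof of the inequalities}\label{Sect-ineq}

We now return to the manifold $X$. Section \ref{Sect-proof} gives the estimates on cohomology, and Section \ref{Sect-surface} treats the Euler characteristic of surfaces.

\subsection{Proof of Theorem \ref{thm-main} and Corollary \ref{cor-Morse}}\label{Sect-proof}

We first recall the construction and the filtration of the jet bundles (see \cite{D97}). Take local coordinates $z_1,\dots,z_n$ such that $dz_1,\dots,dz_r$ restrict to a frame of $V^*$. A germ of curve $f$ tangent to $V$ is determined by $x=f(0)$ and by the functions $z_i\circ f-z_i(x)$, $i\leq r$, which are arbitrary. This identifies the $k$-jets of such germs at $x$ with $J_k$, compatibly with reparametrization. It identifies the fibers of $E^{\GG}_{k,m}V^*$ and $E_{k,m}V^*$ with $\cE^{\GG}_{k,m}$ and $\cE_{k,m}$.

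In another chart we have $d\wt z_i=\sum_{l\leq r}g_{il}\,dz_l$ on $V$, where $g$ is the transition matrix of $V^*$. Expanding this relation along $f$ gives
\[
\wt\xi_{ij}=\sum_{l\leq r}g_{il}(x)\,\xi_{lj}+(\text{terms of ordinary degree at least $2$ in }\xi).
\]
Reparametrizations act linearly on $J_k$, so $\cE_{k,m}$ is graded by the ordinary degree in $\xi$. For each $d$, the sums of the pieces of degree at least $d$ therefore glue to a subbundle of $E_{k,m}V^*$. The graded bundle of this filtration is the bundle associated with $V$ and the representation $\cE_{k,m}$. The same holds for $E^{\GG}_{k,m}V^*$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $W=E_{k,m}V^*\otimes K_V^{-p}$. It has a filtration with quotients $S^{\lambda-p\one}V^*$, and those of type $\lambda$ account for the fraction $\pi_{k,m}(\lambda)$ of the rank. By Theorem \ref{thm-weights} with $b=n+1$, the bundle $W$ has size at most $C(r,n)\,m/k$ for $m$ large enough. Theorem \ref{thm-comparison} with $L=K_V^p\otimes F$ gives \eqref{main-eq}. For $E^{\GG}_{k,m}V^*$ we use Corollary \ref{cor-GG} instead of Theorem \ref{thm-weights}.
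\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-Morse}]
Set $L=K_V\otimes F$ and apply \eqref{main-eq} to $F^p$. For large $m$ we have $m/k\leq2rp/\ell_k$. Hence
\begin{equation}\label{each-degree}
\left|\frac{h^j(X,E_{k,m}V^*\otimes F^p)}{\rank(E_{k,m}V^*)}-h^j(X,L^p)\right|\leq C\,\frac{p^n}{\ell_k}\qquad(0\leq j\leq n).
\end{equation}
Demailly's inequalities for line bundles \cite{D85} state that
\[
\sum_{j=0}^q(-1)^{q-j}h^j(X,L^p)\leq\frac{p^n}{n!}\int_{X(\eta,\leq q)}(-1)^q\eta^n+o(p^n).
\]
Together with \eqref{each-degree}, this gives \eqref{Morse-eq}. Since $n!\,p^{-n}h^0(X,L^p)$ converges to $\vol(L)$ \cite[Ex.~11.4.7]{La}, we get \eqref{vol-eq}. Finally, \eqref{chi-eq} follows from \eqref{each-degree} and the Riemann--Roch theorem for $L^p$.
\end{proof}

\subsection{The case of surfaces}\label{Sect-surface}

\begin{proof}[Proof of Theorem \ref{thm-surface}]
Here $n=r=2$ and $D=k+1$. Let $a_1,a_2$ be the Chern roots of $T^*X$. The components $\mathrm{ch}_0$ and $\mathrm{ch}_1$ of $E_{k,m}T^*X$ are $O(m^{k+1})$. By the symmetry of the weights,
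\begin{align*}
\mathrm{ch}_2(E_{k,m}T^*X)&=\frac12\sum_\nu\dim\cE_{k,m}[\nu]\,(\nu_1a_1+\nu_2a_2)^2\\
&=\frac12\sum_\nu\dim\cE_{k,m}[\nu]\,\big(\nu_1^2\,c_1^2-(\nu_1-\nu_2)^2c_2\big).
\end{align*}
The Riemann--Roch theorem and \eqref{equidistribution} give \eqref{chi-surface}, with
\[
\gamma_k=\frac{\Ex[1_\sD\,Y_1^2/S^2]}{2\,k!^{\,2}},\qquad\delta_k=\frac{\Ex[1_\sD\,(Y_1-Y_2)^2/S^2]}{2\,k!^{\,2}} .
\]
Both numbers are positive, since $\Prob(\sD)>0$. As $S$ is independent of $\e/S$, removing the denominators $S^2$ multiplies both expectations by $\Ex[S^2]$. Therefore
\begin{equation}\label{ratio}
\frac{\gamma_k}{\delta_k}=\frac{\int(x_1+\ell_k)^2\,d\wt\sigma_k(x)}{\int(x_1-x_2)^2\,d\wt\sigma_k(x)} .
\end{equation}
By Proposition \ref{prop-limit}, the numerator is equivalent to $\ell_k^2\,\wt\sigma_\infty(\R^2)$, and the denominator tends to $\int(x_1-x_2)^2d\wt\sigma_\infty$.

It remains to check that this last integral is positive. For $\tau>0$, the symmetry of $\sigma_k$ and \eqref{mgf} give
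\[
\wt\sigma_k\big(\{|x_1-x_2|<\tau\}\big)\leq2e^{\ell_k}\,\Prob(0\leq Y_1-Y_2<\tau)\leq2\tau\,\Ex\big[e^{\ell_k-Y_2}\big]\leq C\tau .
\]
So the nonzero measure $\wt\sigma_\infty$ gives no mass to the diagonal, and the integral is positive. By \eqref{ratio}, $\gamma_k/\delta_k\sim c\,(\log k)^2$ with
\[
c=\frac{\wt\sigma_\infty(\R^2)}{\int(x_1-x_2)^2\,d\wt\sigma_\infty(x)} .\qedhere
\]
\end{proof}

\end{document}
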